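\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,combelow}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\heading}[1]{\medskip\noindent\underline{\textbf{#1}}\par\smallskip}

\title{Normal forms in Poisson geometry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this paper we give a short proof of the normal form theorem around symplectic leaves from M\u{a}rcu\cb{t}'s thesis \cite[Theorem 2]{Thesis}. We prove the stronger version that the thesis obtains by the Nash--Moser method. Our tools are the Hodge decomposition, the inverse function theorem in a Banach space, and the symplectic Moser argument. The same construction also gives the rigidity theorem \cite[Theorem 4]{Thesis}.

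\heading{The main results}

Let $(S,\omega_S)$ be a symplectic leaf of a Poisson manifold $(M,\pi)$. The cotangent Lie algebroid restricts to a transitive Lie algebroid $A_S:=T^*M_{|S}$. A principal $G$-bundle $P\to S$ \textbf{integrates} $A_S$ if $A_S\cong TP/G$. Such a bundle, with a connection, defines the \textbf{local model} of $\pi$ around $S$, which we recall in section \ref{prelim}.

\begin{mtheorem}\label{A}
Assume that $A_S$ is integrated by a compact principal bundle $P$ with $H^2(P;\mathbb{R})=0$. Then a neighborhood of $S$ in the local model is Poisson diffeomorphic to a neighborhood of $S$ in $(M,\pi)$, by a map that fixes $S$ pointwise.
\end{mtheorem}

The Poisson homotopy bundle of $S$, when smooth, is the $1$-connected bundle integrating $A_S$ \cite{CF04}. Taking it for $P$ gives \cite[Theorem 2]{Thesis}, which is the theorem of Crainic and M\u{a}rcu\cb{t} \cite{CM}. If in addition $S$ is a point, this is Conn's theorem \cite{Conn}.

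One calls $\pi$ $C^p$-$C^1$-\textbf{rigid} around a compact submanifold $N$ if $N$ has arbitrarily small open neighborhoods $U$ with the following property. For every open $O$ with $N\subset O\subset\overline{O}\subset U$, one can assign a Poisson embedding $(\overline{O},\widetilde\pi)\to(M,\pi)$ to each Poisson structure $\widetilde\pi$ in a compact-open $C^p$-neighborhood of $\pi_{|U}$. This assignment must send $\pi$ to the inclusion and be continuous at $\pi$ for the $C^1$-topology on embeddings.

\begin{mtheorem}\label{B}
Assume that $T^*M$ is integrated by a Hausdorff Lie groupoid whose $s$-fibers are compact and have $H^2=0$. Let $p=3\dim M+3$, and let $N\subset M$ be a compact Poisson submanifold.
\begin{enumerate}
\item[(a)] $\pi$ is $C^p$-$C^1$-rigid around $N$.
\item[(b)] Every Poisson structure $\widetilde\pi$ with $j^1_{|N}\widetilde\pi=j^1_{|N}\pi$ is isomorphic to $\pi$ around $N$, by a map that is the identity to first order along $N$.
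\end{enumerate}
\end{mtheorem}

This is \cite[Theorem 4]{Thesis}, where the larger value $p=7(\lfloor\dim M/2\rfloor+5)$ is obtained.

\heading{Some comments on the proof}

The leaves of the local model are the images of the slices $P\times\{x\}$ of $P\times\g^*$. We deform each slice so that it covers a leaf of $\pi$. For this we solve an equation on the compact manifold $P$ in which the transverse variable $x$ is only a parameter, so no derivatives are lost. The solution is unique, hence $G$-equivariant, and so the deformed slices fit together into a change of coordinates on $M$. One explicit $2$-form $\beta$ shows that the deformation is unobstructed and also supplies the primitive for Moser's argument.

Theorem \ref{A} is proved in sections \ref{prelim}--\ref{step4}. Section \ref{rigid} is needed only for Theorem \ref{B}.

\heading{Some related results}

The earlier proofs follow two routes. The geometric one \cite{CF11,CM}, extended to Poisson submanifolds in \cite{FM}, requires a $1$-connected integration. It builds a symplectic realization from a foliation on the Banach manifold of cotangent paths, deduces integrability, and then uses the Van Est map and the cohomology of proper groupoids. The analytic one \cite{Conn,Thesis,Ma} uses the Nash--Moser iteration, combined in \cite{Thesis,Ma} with a formal equivalence theorem. To our knowledge it was the only route to Theorems \ref{A} and \ref{B} as stated above. We use none of these tools, and no result of these papers.

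Several of our ingredients are known. The description of a Dirac structure on a fibration in Step 1 is due to Vorobjev \cite{Vo}, Brahic and Fernandes \cite{BF}, and Wade \cite{Wa}. Our equations are a version of those of the Poisson sigma model \cite{Ik,SS}, whose relation to symplectic realizations goes back to \cite{CaFe}. The integral equation in Step 2 is Kuranishi's device \cite{Ku}. The closest use of it is by \v{S}evera and \v{S}ira\v{n} \cite{SeSi}, who follow Getzler \cite{Ge} and solve such equations on simplices in order to integrate differential graded manifolds. Hodge theory on $P$ appears in \cite{Thesis,Ma}, where it solves the linearized problem. Step 4 ends with the usual proof of the normal form for a free Hamiltonian action \cite{GS}.

\section{Preliminaries}\label{prelim}

We write $\pi^\sharp\alpha=\pi(\alpha,\cdot)$, and we invert symplectic forms by the rule $\iota_{\pi^\sharp\alpha}\omega=\alpha$. Repeated indices are summed.

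\subsection{The local model}

Let $\pr:P\to S$ be as in Theorem \ref{A}. Then $G$ and $S$ are compact. Fix a connection $\theta\in\Omega^1(P,\g)$, an invariant inner product on $\g$ and a basis of $\g$. Let $x^i$ be the corresponding coordinates on $\g^*$, and write $\partial_i=\partial/\partial x^i$. The form
\[\Omega:=\pr^*\omega_S-d(x^i\theta_i)\]
on $P\times\g^*$ is invariant under the diagonal action. It is symplectic on $P\times V_0$ for some ball $V_0$ around $0$. The local model $\pi_0$ is the Poisson structure that it induces through the quotient map
\[q:P\times V_0\longrightarrow P\times_GV_0.\]
The generators $X^k$ of the action satisfy
\begin{equation}\label{gen}
\iota_{X^k}\Omega=dx^k,\qquad X^k=X^k_P+v^{kj}(x)\,\partial_j,
\end{equation}
where $X^k_P$ is tangent to $P$ and $v^{kj}$ is linear in $x$. So $TP$ is the symplectic orthogonal of the orbits. In other words, the vectors $Y\in TP$ are exactly those with $\iota_Y\Omega=q^*\alpha$ for some $\alpha$, and then $dq(Y)=\pi_0^\sharp\alpha$.

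\subsection{The first order data}

The following is well known \cite{Vo,CM}. We include a direct proof.

\begin{lemma}\label{jet}
There is a tubular neighborhood $P\times_G\g^*\hookrightarrow M$ of $S$ in which $j^1_{|S}\pi=j^1_{|S}\pi_0$.
\end{lemma}

\begin{proof}
Let $a:TP\to A_S$ be the map given by $TP/G\cong A_S$. For $(z,x)\in P\times\g^*$ define $\nu(z,x)\in T_{\pr(z)}M$ by
\[\langle a(Y),\nu(z,x)\rangle=\langle x,\theta(Y)\rangle,\qquad Y\in T_zP.\]
Since $a$ maps the vertical vectors onto $\ker\pi^\sharp=TS^\circ$, the map $\nu$ embeds $P\times_G\g^*$ as a complement of $TS$. Choose a tubular neighborhood with normal derivative $\nu$.

Along $P\times\{0\}$ we then have $q^*a(Y)=\iota_Y\Omega$. On $TP$ this follows from $\pi^\sharp a(Y)=d\pr(Y)$, and on $\g^*$ from the definition of $\nu$. Hence the Hamiltonian vector field of $q^*f$ restricts on $P\times\{0\}$ to the invariant vector field $Y_f$ with $a(Y_f)=df_{|S}$. It follows that $\{f,g\}_0=\{f,g\}$ on $S$, and that
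\[d\{f,g\}_{0|S}=a([Y_f,Y_g])=[df,dg]_{\pi|S}=d\{f,g\}_{|S}.\qedhere\]
\end{proof}

From now on we work in this tubular neighborhood.

\subsection{Homotopy operators}

Fix an invariant metric on $P$, and write $d_P$ for the de Rham differential of $P$. Let $\Hh$ be the projection onto harmonic forms, and let $h$ be the Green operator followed by $d_P^*$. We use the following facts of Hodge theory (see e.g.\ \cite{Sch}):
\begin{itemize}
\item $d_Ph+hd_P=\Id-\Hh$, and $d_Ph$ is the $L^2$-orthogonal projection onto exact forms;
\item $h$ and $\Hh$ commute with $G$, and the identity component $G^\circ$ fixes every harmonic form;
\item $h$ is bounded between the Sobolev spaces $W^{k,r}\to W^{k+1,r}$, for $k\geq0$ and $1<r<\infty$.
\end{itemize}
Fix $r>\dim P$, so that $W^{k+1,r}\subset C^k$. Then $h$ is also bounded on each $C^k$. The hypothesis $H^2(P)=0$ says that $\Hh$ vanishes on $2$-forms.

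On $P\times V$, with $V\subset\g^*$ open, write $d=d_P+d_V$. For $\omega$ a form along $P$, set $h(\omega\wedge dx^I)=h\omega\wedge dx^I$, and extend $\Hh$ in the same way. Then $h$ anticommutes with $d_V$, so
\begin{equation}\label{hodge}
dh+hd=\Id-\Hh\qquad\text{on }P\times V.
\end{equation}

\section{Proof of Theorem \ref{A}, Step 1: The structure equation}

Pull back $\pi$ along the submersion $q$, and apply the gauge transformation by $-\Omega$. Both operations preserve Dirac structures (see e.g.\ \cite{Bu}). We obtain an invariant Dirac structure on $P\times V_0$:
\[L:=\{w+q^*\alpha-\iota_w\Omega\ :\ dq(w)=\pi^\sharp\alpha\}.\]
Taking $w=X^k$ and $\alpha=0$ gives
\begin{equation}\label{sym}
X^k-dx^k\in L.
\end{equation}

Let $E:=TP\oplus T^*V_0$, so that $E^*=T^*P\oplus TV_0$. We write $\xi_i$ for $\partial_i$ regarded as a section of $E^*$. For $\pi=\pi_0$, the bundle $L$ is spanned by $TP$ and the elements \eqref{sym}. So it is the graph $\{e+\iota_e\gamma_0:e\in E\}$ of
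\[\gamma_0:=-\tfrac12v^{kj}(x)\,\xi_k\wedge\xi_j,\]
and the matrix $v$ is skew. By Lemma \ref{jet}, after shrinking $V_0$, the Dirac structure of $\pi$ is the graph of an invariant section $\gamma\in\Gamma(\Lambda^2E^*)$ with
\begin{equation}\label{order}
\gamma=\gamma_0+O(|x|^2).
\end{equation}
Think of $\gamma$ as a form on $P$ that depends on $x$ and on the odd variables $\xi_i$. Its partial derivatives are
\[\gamma_i:=\partial_i\gamma\in\Gamma(\Lambda^2E^*),\qquad\gamma^i:=\iota_{dx^i}\gamma\in\Gamma(E^*).\]

\begin{lemma}\label{structure}
We have $d_P\gamma=\gamma^i\wedge\gamma_i$.
\end{lemma}

\begin{proof}
Use local coordinates $z^\mu$ on $P$, and let $\nabla$ denote componentwise differentiation. For sections $s_a$ with vector parts $w_a$, the Dorfman bracket satisfies
\[\langle[s_1,s_2],s_3\rangle=\langle\nabla_{w_1}s_2,s_3\rangle-\langle\nabla_{w_2}s_1,s_3\rangle+\langle\nabla_{w_3}s_1,s_2\rangle.\]
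Take $s_a=e_a+\iota_{e_a}\gamma$, with $e_a$ in the frame $\{\partial/\partial z^\mu,dx^i\}$ of $E$. The left side vanishes because $L$ is Dirac. The right side is the cyclic sum of $w_1(\gamma(e_2,e_3))$. Since $w_a$ is the $TP$-component of $e_a$ minus $\gamma^i(e_a)\partial_i$, this sum equals $(d_P\gamma-\gamma^i\wedge\gamma_i)(e_1,e_2,e_3)$.
\end{proof}

\section{Proof of Theorem \ref{A}, Step 2: Deforming the slices}

Consider pairs $u=(y,\eta)$, with $y:P\to V_0$ and $\eta\in\Omega^1(P,\g)$. For $f\in\Gamma(\Lambda^\bullet E^*)$, let $f(u)\in\Omega^\bullet(P)$ be the result of substituting $y^i$ for $x^i$ and $\eta_i$ for $\xi_i$. Equivalently, $f(u)$ is the pullback of $f$ by the bundle map $Y\mapsto Y+\eta_i(Y)dx^i$ over the graph of $y$. Our goal is to make the following forms vanish:
\[R^i:=d_Py^i+\gamma^i(u)\in\Omega^1(P),\qquad T_i:=d_P\eta_i+\gamma_i(u)\in\Omega^2(P).\]
Put $Q(u):=(\gamma^i(u),\gamma_i(u))$. We first solve, for $x\in\g^*$, the equation
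\begin{equation}\label{fix}
u+hQ(u)=(x,0).
\end{equation}
A solution satisfies $(R,T)=(\Id-d_Ph)Q(u)$. Therefore
\begin{equation}\label{perp}
R^i\text{ and }T_i\text{ are $L^2$-orthogonal to all exact forms on }P.
\end{equation}
By a \textbf{family of solutions} over an invariant open $V\subset\g^*$ we mean a $G$-equivariant family $\{u_x\}_{x\in V}$ of solutions of \eqref{fix} that is smooth on $P\times V$.

\begin{lemma}\label{exist}
There is a family of solutions over a ball around $0$. At $x=0$ it satisfies
\begin{equation}\label{first}
y=x,\qquad\eta=0,\qquad\partial_jy^i=\delta^i_j,\qquad\partial_j\eta_i=-hF_{ij},
\end{equation}
for some $F_{ij}=F_{ji}\in\Omega^2(P)$.
\end{lemma}

\begin{proof}
The operator $Q$ is composition with a smooth fiber-preserving map. So it is smooth in the $C^0$-norm, and in the $W^{k,r}$-norm for each $k\geq1$. By \eqref{order}, $\gamma$ equals $\frac12F_{ij}x^ix^j$ up to terms of order at least three in $(x,\xi)$, for some symmetric $F_{ij}\in\Omega^2(P)$. Thus
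\[Q(0)=0,\qquad Q'(0)(\dot y,\dot\eta)=(0,F_{ij}\dot y^j).\]
The operator $hQ'(0)$ has square zero, so $\Id+hQ'(0)$ has inverse $\Id-hQ'(0)$. By the inverse function theorem in $C^0$, the equivariant map $\Id+hQ$ has a smooth equivariant inverse around $0$. This gives $u_x$ and \eqref{first}.

Finally, $h$ gains one derivative. So the equation $u_x=(x,0)-hQ(u_x)$ shows successively that $x\mapsto u_x$ is smooth into $W^{1,r},W^{2,r},\ldots$. Hence the family is smooth on $P\times V$.
\end{proof}

\section{Proof of Theorem \ref{A}, Step 3: Vanishing of the obstructions}

Let $u$ be any family of solutions over $V$. We regard $y^i$ and $\eta_i$ as functions and $1$-forms on $P\times V$, and define
\[\Psi(z,x):=(z,y(z,x)),\qquad\beta:=\eta_i\wedge dy^i+\gamma(u)\in\Omega^2(P\times V).\]
The map $\Psi$ is equivariant and $\beta$ is invariant. We split
\[\beta=\ell+\kappa_j\wedge dx^j,\qquad\ell:=\eta_i\wedge d_Py^i+\gamma(u),\qquad\kappa_j:=(\partial_jy^i)\,\eta_i.\]

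\begin{lemma}\label{beta}
The form $\beta$ has the following properties.
\begin{enumerate}
\item[(a)] $d\beta=(T_i+d_V\eta_i)\wedge(R^i+d_Vy^i)$.
\item[(b)] For every $Y\in TP$ there is a covector $\mu$ such that
\[\big(\Psi_*Y-R^i(Y)\partial_i\big)+\mu\in L,\qquad\Psi^*\mu=\iota_Y\beta+R^i(Y)\,\eta_i.\]
\item[(c)] $\Hh\beta=\zeta_a\wedge\sigma^a$, where the $\zeta_a$ are $1$-forms on $P$ and the $\sigma^a$ are $1$-forms on $V$ with $\sigma^a(X^k)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The chain rule and Lemma \ref{structure} give
\begin{align*}
d\beta&=d\eta_i\wedge dy^i+(d_P\gamma)(u)+dy^i\wedge\gamma_i(u)+d\eta_i\wedge\gamma^i(u)\\
&=(d\eta_i+\gamma_i(u))\wedge(dy^i+\gamma^i(u)).
\end{align*}

(b) Consider the element $e+\iota_e\gamma\in L$, where $e=Y+\eta_i(Y)dx^i$. We have
\[\gamma(e,dx^i)=-\gamma^i(u)(Y)=dy^i(Y)-R^i(Y),\]
so its vector part is as stated. Its covector part is $\mu=\eta_i(Y)dx^i+\gamma(e,\cdot)_{|TP}$. Finally,
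\[\iota_Y\beta=\eta_i(Y)dy^i-dy^i(Y)\eta_i+\gamma(e,\cdot)_{|TP}+\gamma(e,dx^i)\eta_i=\Psi^*\mu-R^i(Y)\eta_i.\]

(c) Since $H^2(P)=0$, we have $\Hh\ell=0$. So $\Hh\beta=\zeta_a\wedge\sigma^a$, where $\{\zeta_a\}$ is a basis of harmonic $1$-forms. The forms $\Hh\beta$ and $\zeta_a$ are $G^\circ$-invariant, hence so are the $\sigma^a$. Identify $\g^*$ with $\g$, and view $\sigma^a$ as a $G^\circ$-equivariant map $V\to\g$. Since $\exp(tx)$ fixes $x$, it fixes $\sigma^a(x)$, and so $[x,\sigma^a(x)]=0$. Thus $\sigma^a(x)$ is orthogonal to $[\g,x]$, the tangent space of the orbit.
\end{proof}

From this we derive two congruences. Write $\equiv$ for equality modulo exact forms on the slice $P\times\{x\}$. By (a), the components of $d\beta$ of degree three and two along $P$ are $T_i\wedge R^i$ and $D_j\wedge dx^j$, where
\[D_j:=(\partial_jy^i)\,T_i+\partial_j\eta_i\wedge R^i.\]
That is, $d_P\ell=T_i\wedge R^i$ and $\partial_j\ell+d_P\kappa_j=D_j$. Since $\Hh\ell=0$, the first equation gives $\ell=d_Ph\ell+h(T_i\wedge R^i)$. Substituting this in the second, we find
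\begin{equation}\label{I}
D_j\equiv h\big(\partial_jT_i\wedge R^i+T_i\wedge\partial_jR^i\big).
\end{equation}

Next, $L$ is isotropic, so the element in (b) pairs to zero with \eqref{sym}. Since $\Psi_*X^k=X^k$, this says that
\[R^k+\eta_i(X^k)R^i=d_Py^k+(\iota_{X^k}\beta)_{|TP}.\]
Insert $\beta=dh\beta+hd\beta+\Hh\beta$ from \eqref{hodge}. By invariance, the first term contributes the exact form $-d\iota_{X^k}h\beta$. By (c), the last term contributes nothing. Hence
\begin{equation}\label{II}
R^k+\eta_i(X^k)R^i\equiv\iota_{X^k}h(T_i\wedge R^i)-h(v^{kj}D_j).
\end{equation}

\begin{lemma}\label{vanish}
For every $b>0$ there is an $\varepsilon>0$ with the following property. Suppose that on the slice $P\times\{x\}$ we have
\[|x|,\ |\partial_j\eta|,\ |\partial_jT|\leq b,\]
\[|\eta|,\ |\partial_jy^i-\delta^i_j|,\ |R|,\ |\partial_jR|,\ |v^{kj}\partial_j\eta|,\ |v^{kj}\partial_jT|\leq\varepsilon.\]
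Then $R=0$ and $T=0$ on this slice.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the $L^2$-norm on the slice, and put $\tau:=\|R\|+\|T\|$. The constants implied by $\lesssim$ depend only on $b$, $P$ and $G$. By \eqref{perp}, each of $R^k$, $T_j$ and $v^{kj}T_j$ has the smallest norm in its class modulo exact forms. So \eqref{I}, and \eqref{I} multiplied by the constants $v^{kj}(x)$, give
\[\|T\|\lesssim\|R\|+\varepsilon\tau,\qquad\|v^{kj}T_j\|\lesssim\varepsilon\tau.\]
The second bound implies $\|v^{kj}D_j\|\lesssim\varepsilon\tau$, and then \eqref{II} gives $\|R\|\lesssim\varepsilon\tau$. Altogether $\tau\lesssim\varepsilon\tau$. For small $\varepsilon$ this forces $\tau=0$.
\end{proof}

Consider the family from Lemma \ref{exist}. The six quantities in the second line vanish at $x=0$, by \eqref{first}, the formula for $Q'(0)$, and $v(0)=0$. After shrinking $V$ we therefore have $R=T=0$ on $P\times V$.

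\section{Proof of Theorem \ref{A}, Step 4: Moser's path method}\label{step4}

Let $u$ be a family of solutions with $R=T=0$. Define the invariant forms
\[\Omega':=\Psi^*\Omega+\beta,\qquad\lambda:=h\beta-(y^i-x^i)\theta_i,\qquad\Omega_t:=\Omega+t\,d\lambda.\]
By \eqref{hodge} and Lemma \ref{beta}(a),
\begin{equation}\label{omega}
\Omega_1=\Psi^*\Omega+dh\beta=\Omega'-\Hh\beta-h(d_V\eta_i\wedge d_Vy^i).
\end{equation}

\begin{lemma}\label{poisson}
If $\Psi$ is an open embedding and $\Omega'$ and $\Omega_1$ are nondegenerate, then
\[\phi:=q\circ\Psi:(P\times V,\Omega_1)\longrightarrow(M,\pi)\]
is a Poisson map.
\end{lemma}

\begin{proof}
By Lemma \ref{beta}(b) and the definition of $L$, for each $Y\in TP$ there is a covector $\alpha$ with
\begin{equation}\label{real}
\iota_Y\Omega'=\phi^*\alpha,\qquad d\phi(Y)=\pi^\sharp\alpha.
\end{equation}
Every $\alpha$ occurs, because $\Omega'$ is nondegenerate and $\dim P=\dim M$. So the image of $\pi^\sharp$ is $d\phi(TP)$.

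The forms $\sigma^a$ from Lemma \ref{beta}(c) vanish on $\ker d\phi$ and on $TP$. At each point they are therefore pullbacks of covectors in $(\operatorname{im}\pi^\sharp)^\circ=\ker\pi^\sharp$. The last term of \eqref{omega} has degree zero along $P$, so
\[\iota_Y\Omega_1=\iota_Y\Omega'-\zeta_a(Y)\sigma^a.\]
Hence \eqref{real} also holds for $\Omega_1$, with $\alpha$ changed by an element of $\ker\pi^\sharp$. Again every $\alpha$ occurs, and this means that $\phi$ is Poisson.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Take the family from Lemma \ref{exist}. Along $P\times\{0\}$, equations \eqref{first} show that $\Psi$ is the identity to first order and that $\beta=0$. They also give $d_V\eta_i\wedge d_Vy^i=0$ there, because $F_{ij}$ is symmetric. So along $P\times\{0\}$ we have $\lambda=0$ and $\Omega'=\Omega_t=\Omega$. Shrink $V$ so that $\Psi$ is an open embedding and $\Omega'$ and $\Omega_t$ are nondegenerate for $0\leq t\leq1$.

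Define the invariant vector field $Z_t$ by $\iota_{Z_t}\Omega_t=-\lambda$. It vanishes on $P\times\{0\}$, so its flow $\varphi_t$ exists up to time one around $P\times\{0\}$. Moreover $\frac{d}{dt}\varphi_t^*\Omega_t=0$, so $\varphi_1^*\Omega_1=\Omega$.

The equivariant embedding $\Psi\circ\varphi_1$ descends to an open embedding $\psi$ that fixes $S$ and satisfies $\psi\circ q=\phi\circ\varphi_1$. With respect to $\Omega$, the map $q$ is Poisson for $\pi_0$, and by Lemma \ref{poisson} the map $\phi\circ\varphi_1$ is Poisson for $\pi$. Therefore $\psi^*\pi=\pi_0$.
\end{proof}

\section{Rigidity around Poisson submanifolds}\label{rigid}

We apply the construction above to perturbations of the local model, and then patch finitely many of the resulting maps.

\subsection{Perturbations of the local model}

Assume that $P$ is connected. The leaves of $\pi_0$ are then the compact sets $q(P\times\{x\})$, and the leaf space is $V_0/G$. A union of leaves is called \textbf{saturated}.

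\begin{proposition}\label{local}
Fix $p\geq3$. There is a ball $V$ around $0$, with $\overline V\subset V_0$, such that $W:=q(P\times V)$ has the following properties.
\begin{enumerate}
\item[(a)] To each Poisson structure $\pi$ on $P\times_GV_0$ that is $C^3$-close to $\pi_0$ one can assign an embedding $\psi$ of $W$ with $\psi^*\pi=\pi_0$. If $3\leq m\leq p$ and $\pi\to\pi_0$ in $C^m$, then $\psi\to\Id$ in $C^{m-2}$.
\item[(b)] Let $N\subset P\times_GV_0$ be a closed saturated submanifold, and let $\pi$ be a Poisson structure around $N$ with $j^1_{|N}\pi=j^1_{|N}\pi_0$. Then there is an embedding $\psi$, defined around $N\cap\overline W$, which satisfies $\psi^*\pi=\pi_0$ and is the identity to first order along $N$.
\end{enumerate}
In both cases $\psi$, where defined, is the identity on every saturated open set on which $\pi=\pi_0$.
\end{proposition}

\begin{proof}
Lemmas \ref{structure}, \ref{beta}, \ref{vanish} and \ref{poisson} use only that $\pi$ is Poisson and that $L$ is the graph of some $\gamma$. So in each case it suffices to solve \eqref{fix}, check the hypotheses of Lemma \ref{vanish}, and control $\Psi$ and $\varphi_t$. If $\pi=\pi_0$ on a saturated open set, then over it the solution will be $u_x=(x,0)$ by uniqueness. There $\Psi=\Id$ and $\lambda=0$, which gives the last assertion.

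(a) Let $Q_0$ be the operator associated with $\gamma_0$. It is quadratic and $Q_0(x,0)=0$. Denote by $B_\rho$ the ball of radius $\rho$, and by $\|\cdot\|_j$ the $C^j$-norm on $P\times\overline B_{2\rho}$. The operator norm of $h$ for $\|\cdot\|_j$ has a bound $c_j$ independent of $\rho$. Take $V=B_\rho$, with $B_{4\rho}\subset V_0$ and
\[c_j\sup_{|u|\leq3\rho}|Q_0'(u)|<\tfrac12\qquad\text{for }0\leq j\leq p.\]

Let $\pi\to\pi_0$ in $C^m$. Then $\gamma$ is defined over $\overline B_{3\rho}$, and the fiberwise map defining $Q$ tends to that of $Q_0$ in $C^{m-1}$. For $|x|\leq2\rho$, the map $w\mapsto-hQ((x,0)+w)$ is a contraction of the $C^0$-ball of radius $\rho$. Its fixed point gives a solution $u=(x,0)+w$ with $\|w\|_0\to0$. This family is smooth and equivariant, as in Lemma \ref{exist}.

Suppose that $\|w\|_{j-1}\to0$, where $j\leq m-1$. In a derivative of $Q(u)$ of order at most $j$, the $j$-th derivatives of $w$ occur only linearly, with coefficient $Q'(u)$. The remaining terms converge to the corresponding derivative of $Q_0(x,0)=0$. Hence $\|w\|_j\leq\frac12\|w\|_j+o(1)$. By induction, $w\to0$ in $C^{m-1}$.

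Since $m\geq3$, it follows that $R,T\to0$ in $C^1$, and Lemma \ref{vanish} gives $R=T=0$. Moreover $\Psi\to\Id$ in $C^{m-1}$. The forms $\beta$, $\lambda$, $\Omega'-\Omega$ and, by \eqref{omega}, $\Omega_t-\Omega$ tend to $0$ in $C^{m-2}$. So $\varphi_1$ is defined on $P\times V$, and $\psi\to\Id$ in $C^{m-2}$.

(b) We have $q^{-1}(N)=P\times C$ for a closed invariant submanifold $C\subset V_0$. The section $\gamma$ is defined around $P\times C$, and $\gamma-\gamma_0$ vanishes to second order there. So at $u=(x,0)$, with $x\in C$,
\[Q(u)=0,\qquad Q'(u)(\dot y,\dot\eta)=(-v^{ij}\dot\eta_j,\ F_{ij}\dot y^j),\]
where $F$ is the Hessian at $x$ of $\gamma_{|\xi=0}$. The symmetric matrix $F$ annihilates $T_xC$, and the skew matrix $v(x)$ has image in $T_xC$. Hence $Fv=0$ and $vF=0$. As $v(x)$ is constant on $P$, it commutes with $h$, and we again get $(hQ'(u))^2=0$.

Thus $\Id+hQ$ is a local diffeomorphism at each point $(x,0)$ with $x\in C$, and it fixes these points. It is therefore invertible around the compact set $(C\cap\overline V)\times\{0\}$. As in Lemma \ref{exist}, we obtain a family of solutions around $C\cap\overline V$ that satisfies \eqref{first} along $C$.

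Along $C$ we have $R=T=0$ and $\partial_jR^i=v^{ik}hF_{kj}=0$. The vector fields $v^{kj}\partial_j$ are tangent to $C$, so they annihilate $\eta$ and $T$ there. Thus Lemma \ref{vanish} applies around $C\cap\overline V$. Step 4 now applies with $C$ in place of $\{0\}$, and it produces $\psi$.

It remains to compute the first jet of $\psi$. By \eqref{first}, $\Psi$ is the identity to first order along $P\times C$, and $\ell$ vanishes there to second order. Modulo second order terms we thus have $\lambda=f_j\,dx^j$, where $f_j=h\kappa_j$ vanishes on $P\times C$. By \eqref{gen}, $Z_t=-f_jX^j$ modulo second order terms. So $q_*Z_t$ vanishes to second order along $N$, and its flow is the identity to first order there.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $n=\dim M$ and $p=3n+3$. For each leaf $S$, the component of the unit in an $s$-fiber over $S$ is a compact connected bundle that integrates $A_S$ and has $H^2=0$. By Theorem \ref{A}, $S$ has arbitrarily small neighborhoods isomorphic to a local model $P\times_GV_0$. We call these \textbf{charts}. They are saturated, because their leaves are compact. In particular the leaf space is Hausdorff. The compact Poisson submanifold $N$ meets each leaf in an open and closed set, so it is saturated too.

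To bound the number of patching steps we use two facts from dimension theory. First, the orbit space of a compact Lie group acting on a manifold has covering dimension at most that of the manifold \cite{Pa}. Second, every open cover of a metric space of dimension at most $n$ is refined by a cover made of $n+1$ families of pairwise disjoint open sets \cite{Os}.

Let $K$ be a compact saturated set, covered by sets $W$ that Proposition \ref{local} provides in charts. The leaf space of $K$ is compact metrizable, and of dimension at most $n$ by the first fact. Apply the second fact, pass to a finite subcover, and shrink it to a closed cover. This gives
\[K=K_0\cup\dots\cup K_n,\]
where each $K_j$ is a finite disjoint union of compact saturated \textbf{pieces}, each lying in one of the sets $W$. For each piece choose a function $\varrho:M\to[0,1]$ with compact support in $W$ and equal to $1$ around the piece. Take the supports disjoint for the pieces of the same $K_j$. Finally, fix a Riemannian metric on $M$.

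\begin{proof}[Proof of part (a)]
Let $U$ be any relatively compact saturated open neighborhood of $N$. Given $O$, choose a compact saturated $K\subset U$ that contains $\overline O$ in its interior, and use only charts contained in $U$.

Starting from $\pi^0:=\widetilde\pi$, we construct Poisson structures $\pi^{j+1}=\chi_j^*\pi^j$ on $U$ such that:
\begin{itemize}
\item $\pi^j=\pi$ on a saturated open neighborhood of $K_0\cup\dots\cup K_{j-1}$;
\item $\pi^j\to\pi$ in $C^{p-3j}$ as $\widetilde\pi\to\pi$ in $C^p$.
\end{itemize}
Let $j\leq n$, so that $p-3j\geq3$. For each piece of $K_j$, apply Proposition \ref{local}(a) to $\pi^j$. Write the resulting map as $\psi=\exp\circ Z$, for a small vector field $Z$. Define $\chi_j$ to be $\exp\circ(\varrho Z)$ on the support of each $\varrho$, and the identity elsewhere.

Then $\chi_j\to\Id$ in $C^{p-3j-2}$. So $\chi_j$ is a diffeomorphism of $U$ for $\widetilde\pi$ close to $\pi$, and $\pi^{j+1}\to\pi$ in $C^{p-3j-3}$. Around each piece of $K_j$ we have $\chi_j=\psi$, so $\pi^{j+1}=\pi$ there. Around $K_0\cup\dots\cup K_{j-1}$ we have $\chi_j=\Id$, by the last assertion of Proposition \ref{local}. This completes the induction.

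The composition $\chi:=\chi_0\circ\dots\circ\chi_n$ satisfies $\chi^*\widetilde\pi=\pi$ around $K$. It tends to $\Id$ in $C^1$, and it equals $\Id$ for $\widetilde\pi=\pi$. For $\widetilde\pi$ close to $\pi$ we have $\chi^{-1}(\overline O)\subset K$, and the restriction of $\chi^{-1}$ to $\overline O$ is the required embedding.
\end{proof}

\begin{proof}[Proof of part (b)]
Take $K=N$ and run the same induction with germs along $N$. Use Proposition \ref{local}(b), and replace the convergence condition by $j^1_{|N}\pi^j=j^1_{|N}\pi$.

Now $Z$, and hence $\varrho Z$, vanishes to second order along $N$. So $\chi_j$ is the identity to first order along $N$, and it is a diffeomorphism around $N$. Let $I$ be the vanishing ideal of $N$. Then $I^2$ is a Poisson ideal for $\pi^j$, and $\chi_j^*$ acts trivially on functions modulo $I^2$. Thus $\pi^{j+1}$ and $\pi^j$ have the same first jet along $N$, and the induction continues. The composition $\chi_0\circ\dots\circ\chi_n$ is the required isomorphism.
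\end{proof}

\end{document}
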